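\documentclass[12pt]{amsart}
\usepackage{geometry,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\CC}{\mathcal C}
\newcommand{\CD}{\mathcal D}
\newcommand{\CE}{\mathcal E}
\newcommand{\CP}{\mathcal P}
\newcommand{\CQ}{\mathcal Q}
\newcommand{\Fg}{\mathfrak g}
\newcommand{\Fh}{\mathfrak h}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\n}{\mathsf n}

\begin{document}

\title[The tempered GGP conjecture from regular elliptic elements]{The tempered Gan--Gross--Prasad conjecture for special orthogonal groups from regular elliptic elements}
\author{Claude}
\date{Autonomous unpublished manuscript}

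\begin{abstract}
We give a short proof that a tempered Vogan $L$-packet of $\SO(W)\times\SO(V)$, over any local field of characteristic zero, contains exactly one representation with a Bessel model. The theorem is due to Waldspurger and Luo, who compute the geometric side of a local trace formula at all semisimple elements. We compute it only at regular elliptic elements, and show that the singular elements cannot affect the sum over a packet.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Take an irreducible representation of the compact group $\SO(3)$ and the discrete series representation of $\SO(2,1)$ with the same infinitesimal character. Every character of $\SO(2)$ occurs in exactly one of the two. The local Gan--Gross--Prasad conjecture \cite{GGP} predicts such a dichotomy in every rank and over every local field $F$ of characteristic zero.

Let $(G,H,\xi)$ be the Gan--Gross--Prasad triple of an admissible pair $(W,V)$ of quadratic spaces (Section \ref{s:triples}). For a representation $\pi$ of $G=\SO(W)\times\SO(V)$ put $m(\pi)=\dim\Hom_H(\pi,\xi)$. This is at most one if $\pi$ is irreducible \cite{AGRS,Wv,GGP,SZ,JSZ}. The pure inner forms $(G_\alpha,H_\alpha,\xi_\alpha)$ are indexed by $\alpha\in H^1(F,H)$. One of them is quasi-split, and we take it to be $G$.

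A tempered parameter $\varphi$ defines packets $\Pi^{G_\alpha}(\varphi)$. Let $\theta_{\alpha,\varphi}$ be the sum of the characters in $\Pi^{G_\alpha}(\varphi)$, and let $e(G_\alpha)$ be the Kottwitz sign. The packets have the following properties.
\begin{itemize}
\item[(STAB)] Each $\theta_{\alpha,\varphi}$ is stable.
\item[(TRANS)] $\theta_{\alpha,\varphi}$ is the transfer of $e(G_\alpha)\theta_{1,\varphi}$.
\item[(WHITT)] For each Whittaker datum, exactly one member of $\Pi^G(\varphi)$ is generic.
\end{itemize}
For archimedean $F$ we use the packets of Langlands. For $p$-adic $F$ these three properties are all that we assume, as in \cite{Luo}.

\begin{thm}\label{main}
For every tempered parameter $\varphi$,
\[
\sum_{\alpha\in H^1(F,H)}\ \sum_{\pi\in\Pi^{G_\alpha}(\varphi)}m(\pi)=1 .
\]
\end{thm}

Waldspurger proved this over $p$-adic fields \cite{W1,W2}. Beuzart-Plessis proved the analogue for unitary groups, including the real case \cite{BP}, and Luo combined the two methods to obtain Theorem \ref{main} over all $F$ \cite{Luo}. The result is a starting point for the root number criterion \cite{CL} and for the case of generic parameters \cite{MW,Ch}. For real unitary groups there is also a proof by theta correspondence \cite{Xue}; see \cite{CLR} for a recent treatment by the trace formula.

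The proofs in \cite{W1,W2,BP,Luo} first establish a geometric formula for each $m(\pi)$. For orthogonal groups this requires a second trace formula on the Lie algebra, the convergence of singular integrals of germs, and a computation of regular Shalika germs by transfer factors. In the sum over a packet, all terms of that formula but one then cancel. Our proof needs none of these three ingredients. In return it gives no formula for an individual $m(\pi)$.

\medskip
\paragraph{\textbf{The proof}}
Extend $m$ linearly to integrals of tempered characters, and do the same for the Whittaker multiplicity $c$. For a stable family $\theta=(\theta_\alpha)$ put
\[
\CE(\theta)=\sum_\alpha m(\theta_\alpha)-c(\theta_1).
\]
We must show that $\CE$ kills the characters of packets. There are three steps.
\begin{enumerate}
\item The multiplicity is invariant under parabolic induction (Section \ref{s:int}). So by induction on dimension, $\CE$ kills induced families.
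\item The local trace formula (Section \ref{s:J}) expresses $m(\theta)$ as an integral. If $\theta$ is supported on regular elliptic elements, this integral is computed by the Weyl integration formula, and the Kottwitz signs cancel (Section \ref{s:reg}).
\item What remains of $\CE$ lives on singular elements, and it vanishes for a soft reason (Section \ref{s:app}). Over $\mathbb R$ it is an antisymmetric distribution on a torus with bounded Fourier coefficients, and no such distribution is supported on the walls. Over a $p$-adic field it is killed by rescaling.
\end{enumerate}

The main new point is that steps (1) and (2) suffice. The form $L_\pi$, the distribution $J$, the plan of Sections \ref{s:int} and \ref{s:J}, the cancellation of signs, and the use of descent and homogeneity all come from Waldspurger and Beuzart-Plessis; for $L_\pi$ see also \cite{SV}. The unfolding in Section \ref{ss:unf} is that of \cite[\S15]{GGP} and \cite{JSZ}. Proposition \ref{good} is a form of the wavefront lemma \cite{SV}, and replaces the relative Cartan decomposition. We prove every statement about the triple $(G,H,\xi)$ except multiplicity one. From \cite{BP} we quote only Chapters 1--5, which treat arbitrary reductive groups.

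\medskip
\paragraph{\textbf{Notation and conventions}}
Groups are identified with their $F$-points. Put $\sigma(g)=1+\log\|g\|$. Let $\Xi$ be Harish-Chandra's function and $\CC(G)$ his Schwartz space. We write $\delta_g$ for a Dirac mass, ${}^gf=\delta_g*f*\delta_{g^{-1}}$, and $f^*(g)=\overline{f(g^{-1})}$. The letters $\epsilon,A,d$ denote positive constants and $p$ denotes a continuous seminorm; all may change from line to line. Over a $p$-adic field, constants may depend on the level of the vectors involved. Tempered representations are unitary, and we work with their smooth vectors. We use two groups of standard facts \cite[\S\S1.5, 2.2, 2.6]{BP}.

(A) For large $d$, the function $\Xi^2\sigma^{-d}$ is integrable and
\[
\int_G\Xi(g)\sigma(g)^{-d}\,\Xi(xgy)\,dg\ll\Xi(x)\Xi(y),\qquad
\int_U(\Xi\sigma^{-d})(lu)\,du\ll\delta_Q(l)^{-1/2}\Xi^L(l),
\]
where $Q=LU$ is parabolic. Also $\Xi(xy)\ll\Xi(x)e^{A\sigma(y)}$. Smooth vectors of a tempered representation satisfy $|\langle\pi(g)v,w\rangle|\le p(v)p(w)\Xi(g)$.

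(B) Call a representation \emph{standard} if it is unitarily induced from a discrete series. Standard representations form connected families whose generic members are irreducible. Every irreducible tempered representation is a summand of one. A function $f\in\CC(G)$ is determined by the operators $\pi(f)$ with $\pi$ standard. If $z$ is a smooth compactly supported function of the class of the standard representation $\pi$, then $z(\pi)\pi(f)=\pi(z*f)$ for some $z*f\in\CC(G)$. We call $z$ a \emph{multiplier}.

\section{The Gan--Gross--Prasad triples}\label{s:triples}

\subsection{Definitions}
The pair $(W,V)$ is \emph{admissible} if $V=V_0\oplus Z$ with $V_0=W\oplus Fz_0$, where $Z$ has a basis $z_{\pm1},\dots,z_{\pm r}$ with $q(z_i,z_j)=\delta_{i,-j}$. The stabilizer in $G$ of the flag $\langle z_r\rangle\subset\dots\subset\langle z_r,\dots,z_1\rangle$ is $G_0TN$. Here $N$ is the unipotent radical, $G_0=\SO(W)\times\SO(V_0)$, and $t\in T$ multiplies $z_{\pm i}$ by $t_i^{\pm1}$. Put $H=\SO(W)\ltimes N$, with $\SO(W)$ embedded diagonally, and
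\[
\lambda(hn)=\sum_{i=0}^{r-1}q(z_{-i-1},nz_i),\qquad \xi=\psi\circ\lambda ,
\]
where $\psi$ is a nontrivial additive character of $F$. Let $a(s)\in T$ have coordinates $t_i=s^i$. Conjugation by $a(s)$ multiplies $\lambda$ by $s$. In particular $m(\bar\pi)=m(\pi)$.

Up to conjugacy the triple depends only on the two spaces, so we may list them in either order. A Levi subgroup of $G$ has the form $M=M^{\GL}\times\widetilde G$. Here $M^{\GL}$ is a product of general linear groups, and $\widetilde G$ belongs to an admissible pair obtained by removing hyperbolic planes. If $W$ or $V$ is a hyperbolic plane, we view $G=\GL_1\times\widetilde G$ itself in this way. Otherwise the center of $G$ is anisotropic.

If $U\subset U^+$ are quadratic spaces and the codimension is one, the half-sums of positive roots differ by $(\frac12,\dots,\frac12)$. Hence
\begin{equation}\label{gain}
\Xi^{\SO(U^+)}\ll\Xi^{\SO(U)}e^{-\epsilon\sigma}\quad\text{on }\SO(U).
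\end{equation}
Together with (A) this gives
\begin{equation}\label{Hconv}
\int_H\Xi(h)\sigma(h)^{-d}\,dh<\infty .
\end{equation}
Put $X=H\backslash G$ and $\sigma_X(g)=\inf_{h\in H}\sigma(hg)$.

\subsection{Good representatives}
Call $x\in G$ \emph{good} if every $Y\in\Fg$ is congruent modulo $\Fh$ to some $S$ with $|S|+|\Ad(x)^{-1}S|\le C|Y|$. Here $C$ is a large constant depending only on the triple.

\begin{pro}\label{good}
There is a set $\CD\subset G$, meeting every coset $Hg$, on which $\sigma\ll\sigma_X$ and which has the following property. Each $x\in\CD$ has a factorization $x=x'b$ and a number $\rho=\rho(x)\ge1$ such that $x'$ is good and $\|b\|\ll\rho^A$. If $\rho>1$, there is $Y\in\mathfrak n$ with $|\Ad(x)^{-1}Y|\ll1$ and $|\lambda(Y)|\gg\rho$.
\end{pro}

\begin{proof}
Call a norm on a quadratic space $U$ \emph{orthogonal} if it is an $\mathrm O(U)$-translate of a fixed norm. It induces a norm on $\so(U)=\wedge^2U$. We first prove a claim in codimension one.

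\smallskip
\emph{Let $V=W\oplus Fe$, let $\n_W$ and $\n_V$ be orthogonal norms, and put $R=\n_V(e)$. There is an orthogonal norm $\n_0$ on $W$, extended to $V$ by $\n_0(w+ye)=\max(\n_0(w),|y|)$, such that:
\begin{itemize}
\item[(a)] every $Y\in\so(V)$ with $\n_0(Y)\le1$ is $Y_1+Y_2$, where $Y_1\in\so(W)$ and $\n_0(Y_1)$, $\n_W(Y_1)$, $\n_V(Y_2)$ are bounded;
\item[(b)] $R^{-1}\n_0\ll\n_V\ll R\,\n_0$.
\end{itemize}}
\smallskip

We use induction on $\dim W$. If $V$ is anisotropic, its orthogonal norms are uniformly equivalent, and we take $Y_1=0$. Otherwise $W=W'\oplus Fe'$ with $q(e',e')=-q(e,e)$. Put $v_\pm=e\pm e'$. Every vector of the same length as $e$ has the form $\kappa ue$. Here $\kappa$ lies in a fixed compact subset of $\mathrm O(V)$, and $u$ fixes $W'$ and multiplies $v_\pm$ by $t^{\pm1}$ with $|t|\ge1$. To see this, divide the vector by a scalar $t$ of the size of its norm, and use Witt's theorem, which holds uniformly on compact subsets of $V\smallsetminus0$. After moving both norms by an element of $\mathrm O(W)$, we may therefore assume that $R\geq 1$ and
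\[
\n_V(yv_++w+y'v_-)\asymp\max\big(R|y|,\ \n'(w),\ |y'|/R\big),
\]
where $\n'$ is the fixed norm on $W'$.

Apply the claim to $W=W'\oplus Fe'$ and the norms $\n'$, $\n_W$. This gives a norm $\n_1$ on $W'$. By the Cartan decomposition, $W'$ has a basis $(w_i)$ in which $\n'\asymp\max|y_i|$ and $\n_1\asymp\max b_i|y_i|$. Let $b_i^*$ be the point of $[R^{-1},R]$ nearest to $b_i$. Put $\n_0=\max b_i^*|y_i|$ on $W'$, and extend it to $W$ and $V$ by taking maxima. Then (b) holds. Moreover
\[
b_i^*b_j^*\text{ lies between $1$ and $b_ib_j$},\qquad b_i^*\ge\min(R,b_i),\qquad b_i^*\ge R^{-1}.
\]
It suffices to check (a) on the basis $w_i\wedge w_j$, $e'\wedge w_i$, $v_-\wedge w_i$, $e\wedge e'$, rescaled to have $\n_0$-norm about one. By the three inequalities, each basis vector $Y$ is bounded for $\n_V$, or lies in $\so(W)$ and is bounded for $\n_1$. In the first case take $Y_1=0$. In the second case, induction gives $Y=Y_1+Y_2$ with $Y_1$ bounded for $\n_W$, and $Y_2\in\so(W')$ bounded for $\n'$ and $\n_1$. Then $Y_2$ is bounded for $\n_V$ and $\n_0$, so $Y_1$ is bounded for $\n_0$. This proves the claim.

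Now take $g$ of almost minimal norm in its coset, and write $g=ng_0t\kappa$ with $n\in N$, $g_0=(g_W,g_V)\in G_0$, $t\in T$ and $\kappa$ bounded. Apply the claim to $V_0$ and the norms $|g_W^{-1}\cdot|$, $|g_V^{-1}\cdot|$. We get $\n_0\asymp|h\cdot|$ with $h\in\SO(W)$. Each step of the construction moves norms by a polynomially bounded amount, so $\sigma(h)\ll\sigma(g)$. Put $x_0=hg_0=(x_W,x_V)$ and $x=x_0t\kappa$. By (a), $x_0$ is good for the pair $(W,V_0)$, since $(0,Y)\equiv(-Y_1,Y_2)$ modulo $\Fh$. By (b), $\|x_V^{\pm1}\|\ll R=|x_V^{-1}z_0|$.

If $r=0$, take $\rho=1$ and $x'=x_0$. Otherwise put
\[
\rho=\max\big(1,\ R|t_1|,\ |t_2/t_1|,\ \dots,\ |t_r/t_{r-1}|\big),\qquad x'=x_0t\,a(s),\quad |s|\asymp\rho^{-1}.
\]
Then $\Ad(x')^{-1}$ is bounded on $\mathfrak t$ and on the nilradical opposite to $\mathfrak n$, so $x'$ is good. For $Y$ take $(t_{i+1}/t_i)\,z_{i+1}\wedge z_{-i}$, or $t_1z_1\wedge x_Vv$ with $v\in V_0$ bounded, according to the term at which the maximum is attained.
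\end{proof}

Let $\Phi\ge0$ be a function on $X$, and suppose that $\Phi\le w$ on $\CD$, where $w$ changes by bounded factors under bounded left translations. Thickening $\CD$ by a compact neighborhood of $1$ in $H$ gives
\begin{equation}\label{XtoG}
\int_X\Phi\ll\int_Gw .
\end{equation}

\subsection{Smoothing}
For good $x$, lift a fixed basis of $\Fg/\Fh$ to vectors $S_j$ such that $S_j$ and $\Ad(x)^{-1}S_j$ are bounded. The maps $(h,y)\mapsto h\exp(\sum y_jS_j)$ form a relatively compact family of charts of $G$ at $1$. So on a neighborhood $\Omega$ of $1$, independent of $x$, we have
\begin{equation}\label{chart}
gx=h_x(g)\,x\,\gamma_x(g)\qquad(g\in\Omega).
\end{equation}
The maps $h_x:\Omega\to H$ and $\gamma_x:\Omega\to G$ send $1$ to $1$ and stay in a compact family of analytic maps.

\begin{lem}\label{smooth}
Let $E$ be a smooth representation of moderate growth and $\ell\in\Hom_H(E,\xi)$. Suppose that $|\ell(\phi xv)|\le p(\phi)p(v)w(x)$ for all $\phi\in C_c^\infty(G)$, $v\in E$ and good $x$. Then $|\ell(xv)|\le p(v)w(x)$ for good $x$. For every $n$ we also have
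\[
|\ell(xv)|\le p_n(v)\rho(x)^{-n}w(x')\qquad(x\in\CD).
\]
\end{lem}

\begin{proof}
Take $\phi\in C_c^\infty(\Omega)$ of integral one. By \eqref{chart},
\[
\ell(xv)=\int_\Omega\ell\big(gx\,\mathbf v_x(g)\big)\,dg,\qquad \mathbf v_x(g)=\phi(g)\,\xi(h_x(g))^{-1}\gamma_x(g)^{-1}v .
\]
Over a $p$-adic field, $\mathbf v_x=\phi\otimes v$ once $\phi$ has small support. Otherwise Fourier series give $\mathbf v_x=\sum\phi_j\otimes v_j$ with $\sum p(\phi_j)p(v_j)\le p'(v)$, uniformly in $x$. This proves the first bound.

For the second, let $\rho>1$, take $Y$ as in Proposition \ref{good}, and put $S=\Ad(x)^{-1}Y$. Over a $p$-adic field, $\exp(yS)$ fixes $v$ for small $y$, so $\ell(xv)=0$ unless $\rho$ is bounded. Otherwise $\ell(xv)=d\xi(Y)^{-n}\ell(x'bS^nv)$, and we may assume that $|d\xi(Y)|\gg\rho$. Now apply the first bound, and note that $p(bS^nv)\ll\rho^Ap_n(v)$ with $A$ independent of $n$.
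\end{proof}

We shall also apply the lemma on both sides of a space of functions on $G$.

\section{Explicit tempered intertwining}\label{s:int}

Let $\mu$ be the measure $\xi(h)^{-1}dh$ on $H$. For $f\in\CC(G)$ put
\[
\CP(f)=(\mu*f)(1)=\int_Hf(h)\xi(h)\,dh,\qquad K(f,x)=\CP({}^xf).
\]
These converge by \eqref{Hconv}. Write $L^2(X)$ and $C_c^\infty(X)$ for spaces of functions with $u(hg)=\xi(h)^{-1}u(g)$. Put $c_{u,u'}(g)=\langle u(\cdot\,g),u'\rangle$ and $c_u=c_{u,u}$. If $u=\mu*\phi$ and $u'=\mu*\phi'$ with $\phi,\phi'\in C_c^\infty(G)$, then $c_{u,u'}=\phi'^**\mu*\phi$.

\subsection{Unfolding}\label{ss:unf}
Let $V^+=V\oplus Fe$ with $q(e,e)=-q(z_0,z_0)$. Let $P^+\subset\SO(V^+)$ be the stabilizer of the isotropic space $\langle z_r,\dots,z_1,z_0+e\rangle$. Its Levi quotient is $\GL_{r+1}\times\SO(W)$. By Witt's theorem, $\SO(V)$ has an open orbit of full measure in $P^+\backslash\SO(V^+)$, formed by the subspaces not contained in $V$. The stabilizer $P^+\cap\SO(V)$ maps onto $\mathrm{Mir}\times\SO(W)$, where $\mathrm{Mir}$ is the mirabolic subgroup. The group $H$ is the preimage of $U\times\SO(W)$, with $U$ maximal unipotent, and $\xi^{-1}$ comes from a generic character of $U$.

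Let $\tau$ be an irreducible tempered representation of $\GL_{r+1}$, with Whittaker functional $\ell_\tau$. The Kirillov model embeds $\tau$ isometrically in $L^2(U\backslash\mathrm{Mir},\xi^{-1})$ \cite{Be,Ba}. Its image contains all compactly supported smooth functions \cite{GK,Ja,Ke}. By the usual bounds for tempered Whittaker functions, its elements remain square integrable after multiplication by any power of the log-norm.

Let $I_\tau$ be the smooth representation of $\SO(V^+)$ induced from the space $C_c^\infty(\SO(W);\tau)$, on which $\SO(W)\subset P^+$ acts by left translation. Right translation gives a commuting action of $\SO(W)$. For $\Phi\in I_\tau$ put
\[
u_\Phi(g_W,g_V)=\ell_\tau\big(\Phi(g_V)(g_W)\big).
\]

\begin{lem}\label{unfold}
The map $\Phi\mapsto u_\Phi$ is an isometric $G$-map into $L^2(X)$, and its image contains $C_c^\infty(X)$ continuously. For $u,u'$ in the image:
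\begin{enumerate}
\item $c_{u,u'}$ and all its derivatives are $O(\Xi e^{-\epsilon\sigma})$, continuously in $u,u'$;
\item $\sigma_X^d\,u\in L^2(X)$ for all $d$.
\end{enumerate}
\end{lem}

\begin{proof}
The first sentence is induction in stages on the open orbit. The completion of $I_\tau$ is a tempered representation of $\SO(W)\times\SO(V^+)$. So $c_{u,u'}(g_W,g_V)$ is $O(\Xi^{\SO(W)}(g_W)\,\Xi^{\SO(V^+)}(g_V))$. It vanishes unless $\sigma(g_W)\ll\sigma(g_V)$. Now (1) follows from \eqref{gain}.

A point of the open orbit at distance $\eta$ from the boundary has a representative in $\SO(V)$ of norm $O(\eta^{-A})$, again by Witt's theorem. All powers of $\log\eta$ are integrable on the flag variety. Write the representative as an element of $P^+$ times a bounded element, and write its $\GL_{r+1}$-part as a product of a mirabolic, a central and a bounded element. Then (2) follows from the corresponding property of $\tau$.
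\end{proof}

\subsection{The $\xi$-integral}
By Lemma \ref{unfold}(1), $\phi'*\mu*\phi\in\CC(G)$ for $\phi,\phi'\in C_c^\infty(G)$. By Dixmier--Malliavin factorization, the same holds for $\phi,\phi'\in\CC(G)$. Let $\mathcal B$ be the space of vectors in $L^1(G,\Xi e^{-\epsilon\sigma}dg)$ that are smooth on both sides. It contains the matrix coefficients of tempered representations, and $C_c^\infty(G)$ is dense in it.

\begin{pro}\label{xiint}
The form $\CP$ extends continuously to $\mathcal B$. For large $A$ and small $\epsilon$,
\begin{equation}\label{E}
\int_H\Xi(h)e^{\epsilon\sigma(h)}(1+|\lambda(h)|)^{-A}\,dh<\infty .
\end{equation}
\end{pro}

\begin{proof}
For $k\in C_c^\infty(G)$ we have $\CP(\phi*k*\phi')=(\phi'*\mu*\phi*k)(1)$. By Lemma \ref{unfold}(1), this is bounded by the norm of $k$ in $L^1(G,\Xi e^{-\epsilon\sigma}dg)$. The proof of Lemma \ref{smooth}, applied on both sides, gives
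\[
|K(k,x)|\le p(k)e^{A\sigma(x)}\qquad(x\text{ good}),
\]
with $p$ continuous on $\mathcal B$. The case $x=1$ is the first assertion.

For $r=0$, \eqref{E} follows from \eqref{gain}. Let $r>0$, and let $k_R\ge0$ be a fixed two-sided smoothing of $\Xi\cdot1_{R\le\sigma\le R+1}$. For $0<|s|\le1$ the element $a(s)$ is good. The last bound and \eqref{Hconv} therefore give
\[
\Big|\int_Hk_R(h)\psi(s\lambda(h))\,dh\Big|\ll R^d\min\big(1,|s|^{-A}e^{-\epsilon R}\big).
\]
Integrate this against a test function of $s$ whose Fourier transform is nonnegative, and positive at $0$. We find that the integral of $k_R$ over the part of $H$ where $\lambda$ is small decays exponentially in $R$. So $\Xi e^{\epsilon\sigma}$ is integrable there. Translating by an element of $N$ with $\lambda=y$ costs only a power of $1+|y|$, and \eqref{E} follows.
\end{proof}

\subsection{The form $L_\pi$}
In the rest of this section, $\pi$ is a direct summand of a standard representation. Put
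\[
L_\pi(v,w)=\CP\big(g\mapsto\langle\pi(g)^{-1}v,w\rangle\big).
\]
This continuous form is $(H,\xi)$-equivariant in $v$, and it is smooth in families. Viewing it as an operator, we have $\pi(k'*\mu*k)=\pi(k')L_\pi\pi(k)$. It is positive semidefinite, because $\phi^**\mu*\phi$ is of positive type. Its rank is at most one: for irreducible $\pi$ this is multiplicity one, and the general case follows by continuity. So $L_\pi(v,w)=\ell_\pi(v)\overline{\ell_\pi(w)}$ for some $\ell_\pi\in\Hom_H(\pi,\xi)$. For $k\in\CC(G)$ it follows that
\begin{equation}\label{zk}
L_\pi\pi(k)L_\pi=z_k(\pi)L_\pi,\qquad\text{where }z_k(\pi)=\tr(\pi(k)L_\pi).
\end{equation}

\begin{lem}\label{temp}
Let $\ell\in\Hom_H(\pi,\xi)$ and $v\in\pi$. For large $d$,
\[
\int_X|\ell(xv)|^2\sigma_X(x)^{-d}dx<\infty,\qquad\int_G|\ell(gv)|\,\Xi(g)\sigma(g)^{-d}dg<\infty .
\]
For $\ell=\ell_\pi$ the bounds are locally uniform in families.
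\end{lem}

\begin{proof}
The form $\ell\circ\pi(\phi)$ is given by a smooth vector. By (A) and Lemma \ref{smooth}, $|\ell(xv)|\ll\Xi(x)$ on $\CD$. The first bound follows from \eqref{XtoG}. For $x\in\CD$ and $h\in H$ we have $\sigma(x)+\sigma(h)\ll\sigma(hx)$. So the second integral is bounded by a multiple of
\[
\int_H\int_G\Xi(x)\Xi(hx)\sigma(x)^{-d/2}\sigma(h)^{-d/2}\,dx\,dh ,
\]
which converges by (A) and \eqref{Hconv}.
\end{proof}

\begin{pro}\label{Lind}
Let $\pi$ be induced from an irreducible tempered representation $\tau\boxtimes\tilde\pi$ of $M^{\GL}\times\widetilde G$. Then $L_\pi\ne0$ if and only if $L_{\tilde\pi}\ne0$.
\end{pro}

\begin{proof}
Return to the setting of Section \ref{ss:unf}, and let $\pi$ be any summand of a standard representation. We claim that for $u=u_\Phi$,
\begin{equation}\label{sq}
\langle\pi(c_u)v,v\rangle=\Big|\int_Xu(x)\ell_\pi(xv)\,dx\Big|^2 .
\end{equation}
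If $u=\mu*\phi$ has compact support, both sides equal $L_\pi(\pi(\phi)v,\pi(\phi)v)$. In general, truncate $u$ to get $u_n\in C_c^\infty(X)$ with $u_n\to u$. By Lemmas \ref{unfold}(2) and \ref{temp}, the right sides converge locally uniformly in families. Also $c_{u_n}\to c_u$ in the Fourier algebra, so the left sides converge in $L^1$ for the Plancherel measure. Thus \eqref{sq} holds almost everywhere. Both sides are continuous in families, so it holds everywhere.

Let $\pi=\pi_W\boxtimes\pi_V$, and let $\Pi=\tau\rtimes\pi_W$ be the representation of $\SO(V^+)$ induced from $P^+$. For $w\in\pi_W$ put $\Phi_w(g)=\int_{\SO(W)}\Phi(g)(y)\otimes\pi_W(y)w\,dy$. These vectors span a dense subspace of $\Pi$. For $v=w\otimes v'$, integrating first over $\SO(W)$ turns the left side of \eqref{sq} into
\[
\int_{\SO(V)}\langle\pi_V(g)v',v'\rangle\langle\Pi(g)\Phi_w,\Phi_w\rangle\,dg=L_{\pi_V\boxtimes\Pi}(v'\otimes\Phi_w,v'\otimes\Phi_w).
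\]
The functions $u_\Phi$ include $C_c^\infty(X)$. Hence $L_{\pi_W\boxtimes\pi_V}\ne0$ if and only if $L_{\pi_V\boxtimes\Pi}\neq0$.

The rest is formal. Write $|\pi_i|$ for the dimension of the quadratic space underlying $\pi_i$. We have shown that the move $(\pi_1,\pi_2)\leftrightarrow(\tau\rtimes\pi_1,\pi_2)$ preserves the nonvanishing of $L$ when $|\tau\rtimes\pi_1|=|\pi_2|+1$. The same then holds when $|\tau\rtimes\pi_1|\le|\pi_2|+1$, since both pairs can be induced further to reach equality. Call these moves allowed.

Next let $\tau$ be the trivial character of $\GL_1$. If the move is not allowed, then $|\pi_2|<|\pi_1|$. Enlarge $\pi_2$ to dimension $|\pi_1|+1$, induce $\pi_1$, and shrink $\pi_2$ back. These are three allowed moves. Finally, for any $\tau$, enlarge $\pi_2$ by trivial characters until the move is allowed, make it, and shrink $\pi_2$ back.
\end{proof}

\subsection{Multiplicities and parabolic induction}

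\begin{thm}\label{mind}
\begin{enumerate}
\item $m(\pi)=\rk L_\pi$. In particular $m(\pi)=m(\tilde\pi)$ in the setting of Proposition \ref{Lind}.
\item For every multiplier $z$ there are $k,\Psi\in\CC(G)$ such that $z_k(\pi)=\tr\pi(\Psi)=z(\pi)m(\pi)$ for all $\pi$.
\end{enumerate}
\end{thm}

\begin{proof}
We first prove (2) with $\rk L_\pi$ in place of $m(\pi)$. By Proposition \ref{Lind}, this rank is constant in each family of standard representations. By compactness there is a finite sum $k_0=\sum k_j^**k_j$ with $z_{k_0}>0$ at all points of the support of $z$ where $L\ne0$. Then $z'=z\cdot\rk L/z_{k_0}$ is a multiplier. Take $k=z'*k_0$ and $\Psi=z'*\sum k_j*\mu*k_j^*$.

Now let $\ell\in\Hom_H(\pi,\xi)$, and choose $k$ as above with $z=1$ near $\pi$. Let $f\in\CC(G)$ have spectral support in the set where $z=1$, and put $f_1=f-k*\mu*f$. By \eqref{zk}, $L_{\pi'}\pi'(f_1)=0$ for all standard $\pi'$. So $\phi*\mu*f_1=0$ for all $\phi$, and hence $\mu*f_1=0$. By Lemma \ref{temp},
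\[
\ell(\pi(f_1)v)=\int_Gf_1(g)\ell(gv)\,dg=\int_X(\mu*f_1)(x)\ell(xv)\,dx=0 .
\]
The vectors $\pi(f)v$ span a dense subspace, so $\ell=\ell\circ\pi(k)L_\pi$. Thus $\ell$ is a multiple of $\ell_\pi$, which proves (1).
\end{proof}

Over $\mathbb C$ this proves Theorem \ref{main}. There is only one form, each tempered packet consists of one irreducible principal series, and Theorem \ref{mind}(1) reduces its multiplicity to that for the trivial group. From now on $F$ is real or $p$-adic.

\section{The distribution $J$ and its spectral expansion}\label{s:J}

Let $\CQ(G)$ be the space of distributions $\theta=\int\theta_\pi\,d\nu(\pi)$, where $\nu$ is a complex measure on the irreducible tempered dual. We require $\nu$ to be rapidly decreasing if $F=\mathbb R$ and compactly supported if $F$ is $p$-adic. The measure is determined by $\theta$. Put
\[
m(\theta)=\int m(\pi)\,d\nu(\pi).
\]
With $z$ and $\Psi$ as in Theorem \ref{mind}(2), we have $\theta(\Psi)=\int zm\,d\nu$.

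In this section $G$ has anisotropic center. A function $f\in\CC(G)$ is \emph{strongly cuspidal} if $\int_Uf(lu)\,du=0$ for every proper parabolic subgroup $LU$ and all $l\in L$. We use the following form of Arthur's local trace formula \cite[Lemmas 5.3.1, 5.4.2, Theorem 5.5.1, Proposition 5.6.1]{BP}. Let $f$ be strongly cuspidal and $k\in\CC(G)$.
\begin{itemize}
\item[(C1)] For every $d$, $|(k*{}^gf)(1)|\le p_d(k)p_d(f)\,\Xi(g)^2\sigma(g)^{-d}$. There is $A$ such that for every $d$,
\[
|(k*\delta_h*{}^gf)(1)|\ll e^{A\sigma(h)}\,\Xi(g)^2\sigma(g)^{-d}\qquad(g,h\in G).
\]
\item[(C2)] There is a measure $\nu_f$ as above, continuous in $f$ and supported in the spectral support of $f$, with
\[
\int_G(k*{}^gf)(1)\,dg=\int\tr\pi(k)\,d\nu_f(\pi).
\]
Thus the distribution $\theta_f=\int_G{}^gf\,dg$ equals $\int\theta_{\bar\pi}\,d\nu_f(\pi)$ and lies in $\CQ(G)$.
\item[(C3)] Multipliers preserve strong cuspidality. Strongly cuspidal functions of compact spectral support are dense among all strongly cuspidal functions.
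\end{itemize}

\subsection{Convergence}

\begin{pro}\label{conv}
The integral $J(f)=\int_XK(f,x)\,dx$ converges absolutely, and is continuous on the space of strongly cuspidal functions.
\end{pro}

\begin{proof}
By \eqref{XtoG} it suffices to prove $|K(f,x)|\le p_d(f)\Xi(x)^2\sigma(x)^{-d}$ on $\CD$, for all $d$. Since $\phi'*\mu*\phi\in\CC(G)$, (A) and Lemma \ref{smooth} give, for every $f\in\CC(G)$,
\begin{equation}\label{weak}
|K(f,x)|\le p(f)\Xi(x)^2\ \ (x\text{ good}),\qquad |K(f,x)|\le p_n(f)\rho(x)^{-n}\Xi(x')^2\ \ (x\in\CD).
\end{equation}

Let $x$ be good. On $\Omega\times\Omega$ put $F_x(g_1,g_2)=\CP(\delta_{g_1x}*f*\delta_{(g_2x)^{-1}})$. By \eqref{chart},
\[
F_x(g_1,g_2)=\xi(h_x(g_1))\,\xi(h_x(g_2))^{-1}K\big(\delta_{\gamma_x(g_1)}*f*\delta_{\gamma_x(g_2)^{-1}},x\big).
\]
The integral of $F_x$ against a test function $\phi_1\otimes\phi_2$ has the form $(k*{}^xf)(1)$ with $k\in\CC(G)$. By (C1) it is $O(\Xi(x)^2\sigma(x)^{-d})$.

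Over a $p$-adic field, $F_x$ is constant on a neighborhood of $(1,1)$ independent of $x$, so $K(f,x)=F_x(1,1)$ satisfies the same bound. Over $\mathbb R$, every derivative of $F_x$ is $O(\Xi(x)^2)$ by \eqref{weak}. Take for $\phi_1\otimes\phi_2$ an approximate identity of width $\eta$ with $n$ vanishing moments. For $n$ large in terms of $d$ we get
\[
|K(f,x)|\ll\Xi(x)^2\big(\eta^n+\eta^{-n}\sigma(x)^{-d}\big).
\]
Choose $\eta^n=\sigma(x)^{-d/2}$. This proves the bound for good $x$.

For $x=x'b\in\CD$ we have $K(f,x)=K({}^bf,x')$. Over a $p$-adic field this vanishes unless $b$ is bounded. Over $\mathbb R$ it is $O(\rho^{A}\Xi(x')^2\sigma(x')^{-d})$, and we take the geometric mean with \eqref{weak}.
\end{proof}

\subsection{The spectral expansion}

\begin{thm}\label{spec}
If $f$ is strongly cuspidal, then $J(f)=m(\theta_f)$.
\end{thm}

\begin{proof}
By continuity we may assume that $f$ has compact spectral support. For $k\in\CC(G)$, \eqref{zk} gives $\mu*(z_k*f)=\mu*k*\mu*f$. The same holds for the conjugates of $f$. Since $\mu*\delta_h=\xi(h)\mu$ for $h\in H$, we obtain
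\[
J(z_k*f)=\int_X\int_H(k*\mu*{}^{hx}f)(1)\,dh\,dx .
\]
Choose $k$ with $z_k=m$ on the spectral support of $f$ (Theorem \ref{mind}). The left side is then $J(f)$.

By Dixmier--Malliavin, $k$ is a finite sum of functions $\int\phi(s)\,{}^{a(s)}k'\,ds$ with $\phi\in C_c^\infty(F^\times)$. To lighten notation, assume there is one term. Apply the last identity to ${}^{a(s)}k'$ and translate $hx$ by $a(s)$, which normalizes $H$. Then integrate in $s$; this is permitted by Proposition \ref{conv}. We get
\begin{equation}\label{triple}
J(f)=\int_X\int_H\int_H(k'*\delta_{y}*{}^{hx}f)(1)\,d\mu'(y)\,dh\,dx,
\end{equation}
where $\mu'=\int\phi(s)\,{}^{a(s)^{-1}}\mu\,ds$. The density of $\mu'$ is a Schwartz function of $\lambda(y)$.

Put $g=hx$. The integrand is $O(\Xi(g)\Xi(yg))$ by (A), and it also satisfies the second bound of (C1). Take a weighted geometric mean with small weight on the latter. For every $\epsilon$ and $d$ this gives the bound
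\[
O\big(e^{\epsilon\sigma(y)}\,\Xi(g)\,\Xi(yg)\,\sigma(g)^{-d}\big).
\]
So \eqref{triple} converges absolutely, by (A) and \eqref{E}. Integrate first in $g$ and use (C2):
\[
J(f)=\int\int_H\tr\pi(k'*\delta_y)\,d\mu'(y)\,d\nu_f(\pi)=\int z_k(\pi)\,d\nu_f(\pi)=m(\theta_f).\qedhere
\]
\end{proof}

\section{The regular elliptic elements}\label{s:reg}

\subsection{Stable families}
Let $G$ be quasi-split. A family $\theta=(\theta_\alpha)$ of invariant functions on the groups $G_\alpha$ is \emph{stable} if $e(G_\alpha)\theta_\alpha(y)=e(G_\beta)\theta_\beta(y')$ whenever $y\in G_\alpha$ and $y'\in G_\beta$ are strongly regular and stably conjugate. By (STAB) and (TRANS), $\theta_\varphi=(\theta_{\alpha,\varphi})$ is stable.

Fix a Whittaker datum. For $\theta_1\in\CQ(G)$, let $c(\theta_1)$ be the mass that its measure gives to the generic representations. By theorems of Rodier and Matumoto \cite[Proposition 4.8.1]{BP}, $c(\theta_1)$ is the coefficient of the corresponding regular nilpotent orbit in the expansion of $\theta_1$ at the identity. For a stable family with $\theta_\alpha\in\CQ(G_\alpha)$ put
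\[
\CE(\theta)=\sum_\alpha m(\theta_\alpha)-c(\theta_1).
\]
By (WHITT), Theorem \ref{main} says that $\CE(\theta_\varphi)=0$. If $\dim V\le2$, then $G$ is a torus, $H$ is trivial, and $\CE=0$. We assume $\dim V\ge3$ from now on.

Let $M=M^{\GL}\times\widetilde G$ be a Levi subgroup. The forms $G_\alpha$ to which $M$ transfers correspond bijectively to the pure inner forms of the triple of $\widetilde G$, and the Kottwitz signs agree. Let $\theta^{\GL}\in\CQ(M^{\GL})$, and let $\tilde\theta$ be a stable family for $\widetilde G$. Theorem \ref{mind}(1) and the heredity of Whittaker models give
\begin{equation}\label{Eind}
\CE\big(\mathrm{Ind}(\theta^{\GL}\otimes\tilde\theta)\big)=c(\theta^{\GL})\,\CE(\tilde\theta).
\end{equation}

\subsection{Cancellation}

\begin{pro}\label{reg}
Assume that $G$ has anisotropic center. Let $\theta$ be a stable family of smooth functions, each supported on a compact set of regular elliptic classes. Then $\CE(\theta)=0$.
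\end{pro}

\begin{proof}
We have $\theta_\alpha=\theta_{f_\alpha}$, where $f_\alpha\in C_c^\infty(G_\alpha)$ is supported on regular elliptic elements. Such a function vanishes on every proper parabolic subgroup, so it is strongly cuspidal. Thus $m(\theta_\alpha)=J(f_\alpha)$. Also $c(\theta_1)=0$, since $\theta_1$ vanishes near the identity.

If $r>0$, then $H_\alpha$ contains no regular semisimple element of $G_\alpha$, and $J(f_\alpha)=0$. If $r=0$, the Weyl integration formula on $H_\alpha$ gives
\[
J(f_\alpha)=\sum_S|W(H_\alpha,S)|^{-1}\int_SD^{H}(t)\,\theta_\alpha(t)\,dt .
\]
Here $S$ runs over the classes of elliptic maximal tori of $H_\alpha$, each given volume one. Sum over $\alpha$ and group the terms by stable class. The classes in $\coprod H_\alpha$ that are stably conjugate to a strongly regular $t\in S$ are indexed by $H^1(F,S)$. Since $\theta$ is stable, it suffices to show that their Kottwitz signs have sum zero.

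Up to a fixed sign, the Kottwitz sign is the connecting homomorphism $H^1(F,S)\to H^2(F,\pm1)=\{\pm1\}$ for the spin cover of the odd orthogonal factor \cite{Ko}. As $\dim W\ge2$, the preimage $\widetilde S$ of $S$ in this cover is connected. So $\widetilde S$ is an anisotropic torus, $H^2(F,\widetilde S)=0$, and the homomorphism is onto.
\end{proof}

\section{An application to the Gan--Gross--Prasad conjecture}\label{s:app}

We prove Theorem \ref{main} by induction on $\dim W+\dim V$.

\subsection{The real case}
If $\varphi$ factors through a Levi subgroup with $M^{\GL}\ne1$, its packets consist of the constituents of the representations induced from the packets of that Levi subgroup. Then $\CE(\theta_\varphi)=0$ by \eqref{Eind} and induction.

It remains to treat discrete parameters. If there are any, $G$ has a compact maximal torus $S$. Let $\mathsf W$ be its complex Weyl group, $\Delta$ the Weyl denominator, and $\varrho$ the half-sum of the positive roots. The discrete parameters $\varphi_\Lambda$ are indexed by the regular dominant $\Lambda\in\varrho+X^*(S)$. Put $b(\Lambda)=\CE(\theta_{\varphi_\Lambda})$. This function is bounded, because $m\le1$ and the packets have bounded size. Extend it to $\varrho+X^*(S)$ by $b(w\Lambda)=\mathrm{sgn}(w)b(\Lambda)$, and by zero on singular weights.

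\begin{lem}\label{supp}
The distribution $B=\sum_\Lambda b(\Lambda)e^{-\Lambda}$, on $S$ or a double cover of $S$, is supported on the zeros of $\Delta$.
\end{lem}

\begin{proof}
Let $\vartheta$ be a $\mathsf W$-invariant test function on the regular part of $S$. It defines a family $\theta$ as in Proposition \ref{reg}, with $\theta_1=\vartheta$ on $S$.

Let $z$ be a multiplier depending only on the infinitesimal character. Take $\Psi_\alpha\in\CC(G_\alpha)$ with traces $zm$, by Theorem \ref{mind}(2). Whittaker models of the two factors of $G$ are Bessel models, so the same theorem gives $\Psi'\in\CC(G)$ with traces $zc$. For regular dominant $\Lambda$, let $f_\Lambda$ be a matrix coefficient whose trace is $1$ on the discrete series of $G$ with Harish-Chandra parameter $\Lambda$, and $0$ on all other irreducible tempered representations. Put $k_\alpha=\Psi_\alpha$ for $\alpha\ne1$, and
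\[
k_1=\Psi_1-\Psi'-\sum_{\Lambda\text{ dominant}}z(\Lambda)b(\Lambda)f_\Lambda .
\]
Then $\sum_\alpha\theta_{\alpha,\varphi}(k_\alpha)=0$ for every tempered $\varphi$, discrete or not.

By Shelstad \cite[Theorem 4.1, Lemma 5.3, Theorem 6.3]{Sh}, Schwartz functions transfer to the quasi-split form, compatibly with the characters of packets. Moreover, a Schwartz function killed by all these characters has vanishing stable orbital integrals. Hence $\sum_\alpha\theta_\alpha(k_\alpha)=0$. Let $z$ tend to $1$ and use Proposition \ref{reg}:
\[
0=\CE(\theta)=\sum_{\Lambda\text{ dominant}}b(\Lambda)\,\theta_1(f_\Lambda).
\]
By Harish-Chandra's formula for the orbital integrals of $f_\Lambda$, we have $\theta_1(f_\Lambda)=\pm\int_S\vartheta\Delta e^{-\Lambda}$, with a sign independent of $\Lambda$. So $B(\vartheta\Delta)=0$ for all $\vartheta$. Since $B$ is antisymmetric, it vanishes on the regular set.
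\end{proof}

\begin{pro}\label{real}
The function $b$ is zero.
\end{pro}

\begin{proof}
The distribution $B$ has finite order. By Lemma \ref{supp} it is killed by $\prod_{\beta>0}(1-e^\beta)^n$ for some $n$. If $\mathsf t_\beta$ denotes translation by the root $\beta$, this says that $\prod_{\beta>0}(1-\mathsf t_\beta)^nb=0$.

For an integer $R\geq1$ put $A_\beta=R^{-1}\sum_{0\le j<R}\mathsf t_\beta^j$. Since $1-\mathsf t_\beta$ divides $1-A_\beta$, we have $\prod_{\beta>0}(1-A_\beta)^nb=0$. Expanding the product gives $b=\sum_{\beta>0}A_\beta g_\beta$, with functions $g_\beta$ bounded independently of $R$. Fix $\Lambda$. By antisymmetry,
\[
|\mathsf W|\,b(\Lambda)=\sum_{\beta>0}\ \sum_{w\in\mathsf W}\mathrm{sgn}(w)\,(A_\beta g_\beta)(w\Lambda).
\]
In the inner sum, pair $w$ with $s_\beta w$. The points $w\Lambda$ and $s_\beta w\Lambda$ differ by an integer multiple of $\beta$, so each pair contributes $O(1/R)$. Let $R\to\infty$.
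\end{proof}

This proves Theorem \ref{main} over $\mathbb R$.

\subsection{The $p$-adic case}
A \emph{quasi-character} is an invariant function $\theta$ with the following property. Near each semisimple $x$, the function $\theta(x\exp Y)$ is a linear combination of the Fourier transforms $\hat\jmath(\mathcal O,Y)$ of the nilpotent orbits of $\Fg_x$. Characters are quasi-characters. Supports of invariant functions are taken modulo conjugation.

Call $x$ \emph{elliptic} if the center of its connected centralizer $G_x$ is anisotropic modulo that of $G$. For such $x$ and a small invariant neighborhood $\Omega_x\subset G_x$ of $x$, we use the following, up to fixed positive constants \cite[Proposition 5.7.1, Corollary 5.7.2]{BP}.
\begin{itemize}
\item[(D)] Every compactly supported quasi-character on $\Omega_x$ is $\theta_f$ for a strongly cuspidal $f\in C_c^\infty(\Omega_x)$. Such an $f$ extends linearly to a strongly cuspidal $\tilde f\in C_c^\infty(G)$, supported on the conjugates of $\Omega_x$, with $\theta_{\tilde f}=\sum_{\gamma\in Z_G(x)/G_x}{}^\gamma\theta_f$ on $\Omega_x$. There is a fixed $\beta\in C_c^\infty(Z_G(x)\backslash G)$ such that each coset contains an element $g$ with ${}^g\tilde f=\beta(g)f$ on $\Omega_x$.
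\end{itemize}
Facts (C2) and (D) hold for every reductive group, with conjugation taken modulo the split center. Near a non-elliptic $x$, a quasi-character is induced from a proper Levi subgroup containing $G_x$. By a partition of unity and induction, every compactly supported quasi-character therefore lies in $\CQ(G)$.

The next lemma is all that we need to know about $J$ at singular elements. Write $\Fg_x=\mathfrak z\oplus\mathfrak d$, the sum of the center and the derived algebra. Let $\delta_x$ be the number of positive roots of $G_x$ over $\overline F$.

\begin{lem}\label{scale}
Let $G$ have anisotropic center; it need not be quasi-split. Let $x$ be elliptic. Let $\phi\in C_c^\infty(\mathfrak z)$, and let $\vartheta$ be a quasi-character on $\mathfrak d$, both $Z_G(x)$-invariant and of small compact support. Let $\theta_t$ be the quasi-character supported near the class of $x$ with $\theta_t(x\exp(Z+Y))=\phi(Z)\vartheta(Y/t)$. Then $m(\theta_t)=O(|t|^{\delta_x})$ as $t\to0$.
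\end{lem}

\begin{proof}
By (D), $\vartheta=\theta_{f_0}$, where $f_0$ is a finite sum of products of strongly cuspidal functions on the simple factors of $\mathfrak d$. Put $f_t(x\exp(Z+Y))=\phi(Z)f_0(Y/t)$. By Theorem \ref{spec}, $m(\theta_t)$ is a fixed multiple of $J(\tilde f_t)$.

Only finitely many semisimple $H$-classes are $G$-conjugate to $x$, and the support of $\tilde f_t$ meets $H$ only near these. Consider one of them, and assume it is represented by $x\in\SO(W)$. Let $W'$ and $V'$ be the fixed spaces of $x$, and let $H''$ be its connected centralizer in the orthogonal group of the complement of $W'$ in $W$. Then
\[
G_x=G'\times H''\times H'',\qquad H_x=H'\times H'',
\]
where $(G',H',\xi)$ is the triple of $(W',V')$. Write the integral over $H$ near this class as an integral over $(H_x\backslash H)\times H_x$, and use the last assertion of (D). The contribution of the class is then a fixed linear combination of the integrals
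\[
\int_{H_x\backslash G_x}\int_{\Fh_x}f_t\big(x\exp(\Ad(g)^{-1}Y)\big)\,\psi(\lambda(Y))\,dY\,dg
\]
for $f_t$ and its $Z_G(x)$-conjugates. The outer integral converges absolutely, by Proposition \ref{conv} for $G'$ and (C1) for $H''$. This justifies the change in the order of integration.

Let $\Fh_1$ be the sum of $\Fh'$ and the derived algebra of $\Fh''$. For small $t$, the factor $\phi$ does not depend on the $\Fh_1$-component of $Y$. Indeed, $\Fh_1$ projects nontrivially to $\mathfrak z$ only if $\dim W'=2$. In that case the eigenvalues on $W'$ are also eigenvalues on $V'$, and so they are $O(t)$ on the support of $f_t$. Multiply the $\Fh_1$-component by $t$, and restore the character by conjugating with $a(t)$. The two Jacobians of this conjugation cancel, so the integral is a constant times $|t|^{\dim\Fh_1}$.

Finally, $\dim H'$ is the number of positive roots of $G'$, and the derived algebra of $\Fh''$ has dimension at least the number of all roots of $H''$. Hence $\dim\Fh_1\ge\delta_x$.
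\end{proof}

\begin{pro}\label{padic}
$\CE(\theta)=0$ for every stable family of compactly supported quasi-characters.
\end{pro}

\begin{proof}
We use induction on $\dim W+\dim V$. A stable family of compactly supported quasi-characters on a Levi subgroup is a finite sum of tensors $\theta^{\GL}\otimes\tilde\theta$ with $\tilde\theta$ stable. By \eqref{Eind}, $\CE$ kills the induced family if $M^{\GL}\ne1$. In particular we may assume that $G$ has anisotropic center.

We shall recognize induced families as follows. Suppose that to each strongly regular $y$ in the support of $\theta$ we attach a proper Levi subgroup $M_y\ni y$, compatibly with stable conjugacy. Put
\[
\theta_M=(D^G/D^M)^{1/2}\,\theta\cdot1_{\{y\,:\,M_y=M\}} .
\]
The $G$-class of $y$ contains exactly $|N_G(M)/M|$ classes of $M$ with attached Levi subgroup $M=M_y$. By the formula for induced characters, $\theta=\sum_M|N_G(M)/M|^{-1}\mathrm{Ind}\,\theta_M$, summed over classes of Levi subgroups. So $\CE(\theta)=0$ provided that the $\theta_M$ are compactly supported quasi-characters.

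Let $\mathfrak C$ be the set of $F$-points of the adjoint quotient of $G$. It is common to all the $G_\alpha$. For $s\in\mathfrak C$, let $n(s)$ be the dimension of the centralizer of a semisimple element over $s$. By a second induction, assume that $\CE$ kills the families supported where $n(s)<n$, and let $\theta$ be supported where $n(s)\le n$. Fix $s$ with $n(s)=n$. By a partition of unity, it suffices to show that $\CE(1_U\theta)=0$ for all compact open sets $U$ in some neighborhood of $s$.

Finitely many semisimple classes $x$ of the groups $G_\alpha$ lie over $s$, and $1_U\theta$ is the sum of its parts near these classes. Each $y$ near such a class determines the nearby element $x$. Stable conjugation of $y$ identifies the centers of the groups $G_x$ over $F$. So we may treat the elliptic and the non-elliptic $x$ separately.

\smallskip
\emph{Non-elliptic $x$.} Let $M_y$ be the centralizer of the split center of $G_x$. It contains $G_x$, so $\theta_M$ is a quasi-character. This part is killed by $\CE$.

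\smallskip
\emph{Regular elliptic $x$.} This is Proposition \ref{reg}.

\smallskip
\emph{Singular elliptic $x$.} Near $x$ write $\theta(x\exp(Z+Y))=\sum_{j\le\delta_x}\vartheta_j(Y)$, where $\vartheta_j$ collects the orbits of dimension $2j$. Thus $\vartheta_j(tY)=|t|^{-j}\vartheta_j(Y)$ for $t\in F^{\times2}$. Scaling commutes with stable conjugacy, so each homogeneous component is stable. Put $\phi(Z)=1_U(x\exp Z)$, and let $\omega$ be the set of $Y\in\mathfrak d$ whose eigenvalues are at most a small constant. For small $t\in F^{\times2}$, let $\theta_{j,t}$ be the stable family given near each such $x$ by
\[
\phi(Z)\,1_\omega(Y/t)\,\vartheta_j(Y)=|t|^{-j}\,\phi(Z)\,(1_\omega\vartheta_j)(Y/t).
\]
The function $n(\cdot)$ takes the value $n$ at $x\exp(Z+Y)$ only if $Y$ is nilpotent. By the second induction, $\CE(\theta_{j,t})$ is therefore independent of $t$, and the part that we are computing is $\sum_j\CE(\theta_{j,t})$.

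If $j<\delta_x$, the family $\theta_{j,t}$ has no regular nilpotent term, so $c$ vanishes on it. Lemma \ref{scale} gives $\CE(\theta_{j,t})=O(|t|^{\delta_x-j})$. Hence $\CE(\theta_{j,t})=0$.

Let $j=\delta_x$. Then $\vartheta_j=0$ unless $G_x$ is quasi-split. In that case $\vartheta_j$ is invariant under the $F$-points of the adjoint group of $G_x$, which permute the regular nilpotent orbits transitively. So $\vartheta_j$ is a multiple of $\sum_{\mathcal O\text{ regular}}\hat\jmath(\mathcal O,\cdot)$, which is induced from a constant function on the torus of a Borel subgroup of $G_x$. Thus $(D^G)^{1/2}\theta_{j,t}$ is supported on the conjugates of that torus, and extends to a locally constant function on it. The torus is isotropic, since $G_x$ is not a torus. Let $M_y$ be the centralizer of the split part of $G_y$. Then $x$ is regular in $M_y$, and $\theta_M$ is locally constant on a compact set of regular classes of $M$. So $\CE(\theta_{j,t})=0$ in this case too.
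\end{proof}

It remains to remove the condition on the support. Let $1_{\mathrm c}$ be the characteristic function of the set of elements that lie in compact subgroups. It is stable, locally constant and compactly supported modulo conjugation.

\begin{lem}\label{cpt}
If $\pi$ is irreducible and tempered, then $m(\theta_\pi)=m(1_{\mathrm c}\theta_\pi)$.
\end{lem}

\begin{proof}
Let $z$ be the characteristic function of finitely many Bernstein components that carry the measures of both distributions. Take $\Psi$ as in Theorem \ref{mind}(2). The two numbers are $\theta_\pi(\Psi)$ and $\theta_\pi(1_{\mathrm c}\Psi)$. So it suffices to show that the orbital integral of $\Psi$ vanishes at every non-compact regular $y$.

Such a $y$ is elliptic in a Levi subgroup $M$, and $\chi(y)\ne1$ for some unitary unramified character $\chi$ of $M$. Let $\Psi_M$ be the constant term of $\Psi$. By Theorem \ref{mind}(1), $\Psi_M$ and $\chi\Psi_M$ have the same traces on all tempered representations of $M$. They therefore have the same orbital integrals \cite{Ar}. Hence the orbital integral at $y$ is zero.
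\end{proof}

Since $c$ depends only on the germ at the identity, Lemma \ref{cpt} and Proposition \ref{padic} give $\CE(\theta_\varphi)=\CE(1_{\mathrm c}\theta_\varphi)=0$. This proves Theorem \ref{main} over $p$-adic fields, and completes the proof.

\end{document}
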